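\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dimh}{\dim_H}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short proof of O'Neil's theorem on the visible sets of
connected compact sets\footnote{2020 Mathematics Subject
Classification: Primary 28A80. Secondary 28A78.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\Gamma\subset\R^2\) be compact and connected, with Hausdorff
dimension greater than one, and let \(\Gamma_x\) be the part of
\(\Gamma\) that can be seen from the point \(x\). O'Neil proved that
\[\dimh\{x\in\R^2:\dimh(\Gamma_x)>s\}\leq\frac{\dimh(\Gamma)-s}{s-1}\]
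whenever
\(\frac12+\sqrt{\dimh(\Gamma)-\frac34}<s\leq\dimh(\Gamma)\).

We give a short, elementary proof by counting the dyadic squares that
meet two visible parts at once. The proof works in the larger range
\(\frac12(1+\dimh(\Gamma))<s\leq\dimh(\Gamma)\). It therefore also
shows that \(\dimh(\Gamma_x)\leq\frac12(1+\dimh(\Gamma))\) for all
\(x\) outside a set of zero length.
\end{abstract}

\section{Introduction}

The question of which points of a plane set can be reached from
outside along a straight line goes back to Urysohn and Nikodym;
see~\cite{oneil} for the history. Here all the lines start at one
point. The \emph{visible part} of a compact set
\(\Gamma\subset\R^2\) from \(x\in\R^2\) is
\[\Gamma_x=\{u\in\Gamma:[x,u]\cap\Gamma=\{u\}\},\]
where \([x,u]\) is the closed segment with endpoints \(x\) and \(u\).
O'Neil~\cite{oneil} discovered that if \(\Gamma\) is connected and has
dimension greater than one, then most of its visible parts have
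smaller dimension than \(\Gamma\). Our purpose is to give a simple
proof of that result, in the following stronger form.

\begin{thm}\label{thm-ae}
Suppose that \(\Gamma\subset\R^2\) is compact and connected, and that
\(\dimh(\Gamma)>1\). Then
\[\dimh(\Gamma_x)\leq\frac{1+\dimh(\Gamma)}{2}\]
for all \(x\in\R^2\) outside a set of zero one-dimensional Hausdorff
measure, and in particular for Lebesgue almost every \(x\).
\end{thm}

We deduce this from an estimate for the exceptional viewpoints.

\begin{thm}\label{thm-main}
Suppose that \(\Gamma\subset\R^2\) is compact and connected, and that
\(\dimh(\Gamma)>1\). If
\(\frac12(1+\dimh(\Gamma))<s\leq\dimh(\Gamma)\), then
\[\dimh\{x\in\R^2:\dimh(\Gamma_x)>s\}\leq\frac{\dimh(\Gamma)-s}{s-1}.\]
\end{thm}

The main theorem of~\cite{oneil} is this inequality for
\(s>\frac12+\sqrt{\dimh(\Gamma)-\frac34}\), and that threshold is also
the almost-everywhere bound obtained there. For \(1<d\leq2\) we have
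\((d-1)(d-3)<0\), which rearranges to
\[\tfrac12(1+d)<\tfrac12+\sqrt{d-\tfrac34}.\]
So the theorems above contain O'Neil's. When \(\dimh(\Gamma)=2\), the
bound falls from the golden ratio to \(3/2\).

The dimensions of visible parts were first studied in~\cite{jjmo}, for
quasicircles, graphs and certain self-similar sets. Later work has
mostly concerned visibility along parallel rays. After results of
Orponen~\cite{orponen1} and D\k{a}browski~\cite{dabrowski}, Orponen
and Rutar~\cite{or} proved that the visible part of any compact plane
set has dimension at most \(3/2\) in almost every direction. This is
sharp~\cite{orponen2}, but it gives no drop for sets of dimension at
most \(3/2\). For Ahlfors regular sets such a drop is proved
in~\cite{dabrowski,lt}. We use none of these results, and we know of
no earlier proof of O'Neil's theorem other than the original one.

We keep two ideas from~\cite{oneil}. One is the plan of showing that
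the parts visible from two points overlap very little. The other is
the way in which connectedness enters: two lines of sight that cross
cut off a triangle containing no point of \(\Gamma\). O'Neil places a
measure on each large visible part, chooses these measures measurably
in \(x\), controls their interaction through a long series of
estimates on tubes and cones, and finally computes an energy. We
replace all of this by two counting statements. The first,
Proposition~\ref{prop-two}, says that only \(O(k2^k/|x-y|)\) dyadic
squares of side \(2^{-k}\) meet both \(\Gamma_x\) and \(\Gamma_y\). It
follows from Fubini's theorem once we use coordinates in which the
lines of sight are horizontal and vertical. The second,
Lemma~\ref{lem-cover}, turns this into a cover of the exceptional
viewpoints. That lemma applies to arbitrary sets, so we never need to
know that the exceptional set is measurable.

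We do not claim that Theorem~\ref{thm-ae} is sharp. For parallel rays,
whether the right bound for connected sets is \(1\) is posed as an
open problem in~\cite{orponen2}.

\section{Background results and preliminary estimates}

We write \(p=(p_1,p_2)\) for a point of the plane, \(e_1,e_2\) for the
standard basis, \(B(x,r)\) for a closed ball and \(\#S\) for the
cardinality of \(S\). Dyadic squares are closed. The notation
\(X\preceq Y\) means that \(X\leq CY\) for an absolute constant \(C\),
and \(X\preceq_t Y\) allows \(C\) to depend on \(t\).

For \(t>0\), the Hausdorff content of an arbitrary set
\(A\subseteq\R^2\) is
\[\cH^t_\infty(A)=\inf\Big\{\sum_{i=1}^\infty(\diam U_i)^t:
  A\subseteq\bigcup_{i=1}^\infty U_i\Big\}.\]
It is countably subadditive, and
\(\dimh(A)=\inf\{t>0:\cH^t_\infty(A)=0\}\). A set of diameter at most
\(2^{-k}\) is covered by four dyadic squares of side \(2^{-k}\). Hence,
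if \(d>\dimh(A)\), then \(A\) has covers by dyadic squares for which
the sum of the \(d\)th powers of the sides is arbitrarily small.

We also use the \(5r\)-covering theorem~\cite[Theorem~2.1]{mattila}:
any family of closed balls in \(\R^2\) with positive, uniformly
bounded radii has a countable disjoint subfamily \(\{B(x_i,r_i)\}\)
such that the balls \(B(x_i,5r_i)\) cover the union of the family.

\subsection{Two elementary lemmas}\label{ssec-elem}

Let \(x=(0,0)\) and \(y=(a,0)\), where \(a>0\). On the half-plane
\(H=\{p:p_2>0\}\) define \(\Phi=(\xi,\eta)\) by
\[\xi(p)=\frac{p_1}{p_2},\qquad\eta(p)=\frac{a-p_1}{p_2}.\]
These are the cotangents of the angles at \(x\) and \(y\) in the
triangle \(xyp\). The level sets of \(\xi\) are the rays from \(x\),
and those of \(\eta\) are the rays from \(y\). Since
\(\xi+\eta=a/p_2\), the map \(\Phi\) is a diffeomorphism of \(H\) onto
the half-plane \(\{\xi+\eta>0\}\). Differentiation gives
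\begin{equation}\label{eqn-deriv}
|\nabla\xi(p)|=\frac{|p-x|}{p_2^2},\qquad
|\nabla\eta(p)|=\frac{|p-y|}{p_2^2},\qquad
|\det D\Phi(p)|=\frac{a}{p_2^3}.
\end{equation}

The first lemma is O'Neil's empty
triangle~\cite[Observation~4]{oneil}, written in these coordinates. It
is our only use of connectedness.

\begin{lem}\label{lem-triangle}
Let \(\Gamma\) be a compact connected set disjoint from \([x,y]\).
Then \(H\) contains no points \(u\in\Gamma_x\), \(v\in\Gamma_y\) and
\(w\in\Gamma\) for which
\[\xi(v)<\xi(u)<\xi(w)\quad\text{and}\quad\eta(u)<\eta(v)<\eta(w).\]
\end{lem}

\begin{proof}
Suppose that it does. The number \(\xi(u)+\eta(v)\) exceeds both
\(\xi(u)+\eta(u)=a/u_2\) and \(\xi(v)+\eta(v)=a/v_2\). So there is
\(z\in H\) with \(\Phi(z)=(\xi(u),\eta(v))\), and
\(z_2<\min\{u_2,v_2\}\). Thus \(z\in[x,u]\setminus\{u\}\) and
\(z\in[y,v]\setminus\{v\}\). As \(u\in\Gamma_x\) and \(v\in\Gamma_y\),
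no side of the triangle \(xyz\) meets \(\Gamma\). The interior of this
triangle is
\[\{p\in H:\xi(p)>\xi(u)\text{ and }\eta(p)>\eta(v)\},\]
which contains \(w\) but not \(u\). Hence \(\Gamma\) is disconnected, a
contradiction.
\end{proof}

The second lemma will produce this forbidden pattern from any set of
large area. Its proof, which discards the far end of the set on each
line, is a standard device in the theory of forbidden submatrices
(see~\cite{fh} for that subject). A related argument appears
in~\cite[Proposition~2.5]{oneil}.

\begin{lem}\label{lem-area}
Let \(\ell,r>0\), and let \(G\subseteq[-\ell,\ell]^2\) be a compact set
with \(\area(G)>8\ell r\). Then there are \(g\in G\) and
\(\tau_1,\tau_2,\tau_3\geq r\) such that \(G\) contains
\[g-\tau_1e_1,\qquad g-\tau_2e_2\qquad\text{and}\qquad
  g+\tau_3(e_1+e_2).\]
\end{lem}

\begin{proof}
For \(e\in\{-e_1,-e_2,e_1+e_2\}\), let
\[G_e=\{g\in G:g+\tau e\notin G\text{ for all }\tau\geq r\},\]
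a relatively open subset of \(G\). Each line parallel to \(e\) meets
\(G_e\) in a set of diameter at most \(r|e|\), and the width of
\([-\ell,\ell]^2\) perpendicular to \(e\) is \(2\ell|e|\). By Fubini's
theorem, \(\area(G_e)\leq2\ell r|e|^2\). These three bounds add up to
\(8\ell r\), so some \(g\in G\) lies in none of the sets \(G_e\).
\end{proof}

\subsection{A `two viewpoints' estimate}

The next proposition is the only fact about visibility that the rest
of the proof needs.

\begin{prop}\label{prop-two}
Let \(\Gamma\subset\R^2\) be compact and connected. Let \(x\neq y\)
satisfy \([x,y]\cap\Gamma=\emptyset\) and
\(\diam(\Gamma\cup\{x,y\})\leq1\). Then, for each integer \(k\geq1\),
at most
\[C_0\,\frac{k2^k}{|x-y|}\]
dyadic squares of side \(2^{-k}\) meet both \(\Gamma_x\) and
\(\Gamma_y\). Here \(C_0\) is an absolute constant.
\end{prop}

\begin{proof}
Put \(\delta=2^{-k}\) and \(a=|x-y|\leq1\), and let \(A\) be the union
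of these squares. We must show that \(\area(A)\preceq k\delta/a\). We
use only that \(A\) is compact and that each of its points is within
\(2\delta\) of both \(\Gamma_x\) and \(\Gamma_y\). So we may apply a
rigid motion and assume that \(x=(0,0)\) and \(y=(a,0)\). Both \(A\)
and \(\Gamma\) lie in \(B(x,2)\cap B(y,2)\).

The part of \(A\) where \(|p_2|\leq4\delta\) has area at most
\(32\delta\). The rest is covered by fewer than \(2k\) strips
\(\{h\leq\pm p_2\leq2h\}\), where \(h\in[4\delta,1]\) is a power of
two. By symmetry, it is enough to fix such an \(h\) and prove that
\[A_h=\{p\in A:h\leq p_2\leq2h\}\quad\text{satisfies}\quad
  \area(A_h)\preceq\delta/a.\]

Let \(G=\Phi(A_h)\), a compact subset of \([-2/h,2/h]^2\). The convex
set
\[\{p\in B(x,2)\cap B(y,2):p_2\geq h/2\}\]
contains \(A_h\) and every point of \(\Gamma\) within \(2\delta\) of
\(A_h\). On this set \(|\nabla\xi|\) and \(|\nabla\eta|\) are at most
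\(8/h^2\), by~\eqref{eqn-deriv}. Hence every point of \(G\) is within
\[\varepsilon=16\delta/h^2,\]
in each coordinate, of a point of \(\Phi(\Gamma_x\cap H)\), and also of
a point of \(\Phi(\Gamma_y\cap H)\).

Suppose that \(\area(G)>48\varepsilon/h\), and apply
Lemma~\ref{lem-area} with \(\ell=2/h\) and \(r=3\varepsilon\).
Approximate the three points that it gives, in order, by \(\Phi(v)\),
\(\Phi(u)\) and \(\Phi(w)\), where \(v\in\Gamma_y\cap H\) and
\(u,w\in\Gamma_x\cap H\). Then
\begin{align*}
\xi(v)&\leq g_1-2\varepsilon, & |\xi(u)-g_1|&\leq\varepsilon, &
  \xi(w)&\geq g_1+2\varepsilon,\\
\eta(u)&\leq g_2-2\varepsilon, & |\eta(v)-g_2|&\leq\varepsilon, &
  \eta(w)&\geq g_2+2\varepsilon,
\end{align*}
contrary to Lemma~\ref{lem-triangle}. Therefore
\(\area(G)\leq48\varepsilon/h\preceq\delta/h^3\). Finally,
\(|\det D\Phi|\geq a/(2h)^3\) on \(A_h\) by~\eqref{eqn-deriv}, and so
\[\area(A_h)\leq\frac{(2h)^3}{a}\area(G)\preceq\frac{\delta}{a}.
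  \qedhere\]
\end{proof}

\section{A covering result}

We now show that an overlap bound of this kind leaves room for few
viewpoints that see many squares. Passing from pairwise overlaps to an
exceptional set estimate is familiar from Kaufman's work on
projections~\cite{kaufman}, where it is done with energies. We do it
directly. The second half of the proof is the usual argument for
Cartan's lemma~\cite{cartan} on the set where a potential is large.

\begin{lem}\label{lem-cover}
Let \(0<t<1\) and \(n,\lambda>0\). Let \(\cQ\) be a finite set and
\(E\) any subset of \(\R^2\). Suppose that to each \(x\in E\) is
assigned a set \(S(x)\subseteq\cQ\) with \(\#S(x)\geq n\), and that
\[\#(S(x)\cap S(y))\leq\frac{\lambda}{|x-y|}
  \quad\text{for distinct }x,y\in E.\]
Then
\[\cH^t_\infty(E)\preceq_t\frac{\#\cQ}{n}
  \Big(\frac{\lambda}{n}\Big)^t.\]
\end{lem}

\begin{proof}
Consider the finite sets \(P\subseteq E\) for which
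\(\#\bigcup_{y\in P}S(y)\geq\frac n2\#P\). The empty set is one of
them, and they all satisfy \(\#P\leq2\#\cQ/n\). Fix one of largest
cardinality. A point \(x\in E\setminus P\) cannot be added to \(P\), so
more than \(n/2\) elements of \(S(x)\) already lie in
\(\bigcup_{y\in P}S(y)\). Thus
\begin{equation}\label{eqn-potential}
\sum_{y\in P}\frac{\lambda}{|x-y|}>\frac n2
  \quad\text{for }x\in E\setminus P.
\end{equation}

Let \(\rho=(2\lambda/n)\sum_{j=1}^\infty j^{-1/t}\), which is finite
because \(t<1\). We claim that for every \(x\in E\) there is \(r>0\)
with
\begin{equation}\label{eqn-ball}
r^t\leq\rho^t\,\#(P\cap B(x,r)).
\end{equation}
If \(x\in P\), take \(r=\rho\). If \(x\notin P\) and there is no such
\(r\), then the \(j\)th nearest point of \(P\) to \(x\) is at distance
greater than \(\rho j^{1/t}\), for each \(j\leq\#P\). The sum
in~\eqref{eqn-potential} is then at most
\((\lambda/\rho)\sum_{j=1}^\infty j^{-1/t}=n/2\), a contradiction.

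The radii in~\eqref{eqn-ball} are bounded, since \(P\) is finite. By
the \(5r\)-covering theorem, there are disjoint balls \(B(x_i,r_i)\)
satisfying~\eqref{eqn-ball} such that the balls \(B(x_i,5r_i)\) cover
\(E\). Hence
\[\cH^t_\infty(E)\leq\sum_i(10r_i)^t\leq(10\rho)^t\,\#P
  \preceq_t\Big(\frac{\lambda}{n}\Big)^t\frac{\#\cQ}{n}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

The hypotheses give \(s>1\) and \(0\leq(\dimh(\Gamma)-s)/(s-1)<1\).
Choose first \(t\) and then \(d\) so that
\[\frac{\dimh(\Gamma)-s}{s-1}<t<1\quad\text{and}\quad
  \dimh(\Gamma)<d<s+t(s-1).\]
(It does not matter if \(d>2\).) When \(x\in\Gamma\) we have
\(\Gamma_x=\{x\}\), and \(\R^2\setminus\Gamma\) is a countable union of
closed discs. Since \(t\) may be taken arbitrarily close to its lower
bound, it suffices to fix a closed disc \(D\) disjoint from \(\Gamma\)
and show that
\[E=\{x\in D:\dimh(\Gamma_x)>s\}\]
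has \(\cH^t_\infty(E)=0\). After scaling, we may assume that
\(\diam(\Gamma\cup D)\leq1\).

\subsection{Decomposition by scale}

For each integer \(m\geq1\), cover \(\Gamma\) by dyadic squares so that
the \(d\)th powers of their sides add up to at most \(2^{-m}\). For
\(k\geq1\), let \(\cQ_k\) consist of the squares of side \(2^{-k}\)
that occur in at least one of these covers. Then
\(\#\cQ_k\leq2^{kd}\), and every point of \(\Gamma\) lies in a square
of \(\cQ_k\) for infinitely many \(k\). Set
\[S_k(x)=\{Q\in\cQ_k:Q\cap\Gamma_x\neq\emptyset\},\qquad
  E_k=\{x\in D:\#S_k(x)\geq2^{ks}\}.\]

For every \(m\), the squares of \(\bigcup_{k\geq m}S_k(x)\) cover
\(\Gamma_x\). So if \(x\in D\) lies in only finitely many of the sets
\(E_k\), then for each \(\sigma>s\) and all large \(m\),
\[\cH^\sigma_\infty(\Gamma_x)\leq
  \sum_{k\geq m}2^{ks}\big(\sqrt2\cdot2^{-k}\big)^\sigma.\]
The right-hand side tends to zero as \(m\to\infty\), and so
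\(\dimh(\Gamma_x)\leq s\). It follows that
\begin{equation}\label{eqn-limsup}
E\subseteq\bigcup_{k\geq m}E_k\quad\text{for every }m.
\end{equation}

\subsection{Content estimate}

As \(D\) is convex, Proposition~\ref{prop-two} applies to any two
distinct points \(x,y\in D\) and gives
\(\#(S_k(x)\cap S_k(y))\leq C_0k2^k/|x-y|\). Lemma~\ref{lem-cover},
with \(n=2^{ks}\) and \(\lambda=C_0k2^k\), now yields
\[\cH^t_\infty(E_k)\preceq_t2^{k(d-s)}\big(k2^{k(1-s)}\big)^t
  =k^t\,2^{-k(s+t(s-1)-d)}.\]
By the choice of \(d\), these bounds are summable over \(k\).
So~\eqref{eqn-limsup} gives \(\cH^t_\infty(E)=0\), which proves
Theorem~\ref{thm-main}.\qed

\medskip
To obtain Theorem~\ref{thm-ae}, let \(s\) decrease to
\(\frac12(1+\dimh(\Gamma))\) along a sequence. This expresses the set
where the bound fails as a countable union of sets of dimension less
than one, so its one-dimensional Hausdorff measure is zero.\qed

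\end{document}
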